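\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\picrel}{PicRel}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\can}{\mathrm{can}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The universal stability space via a Hamiltonian cycle]
{The stability space of universal Jacobians via a Hamiltonian cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kass and Pagani's description of the space of
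stability parameters for compactified universal Jacobians and of its
decomposition into polytopes, in every genus and degree and for any number of
marked points. The proof rests on one degeneration, which replaces a vertex of a
two-vertex graph by a path of trivalent vertices. The coordinates on the
stability space and the equations of its walls are both read off from this
degeneration.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the question of how a compactified universal Jacobian
depends on its stability parameter. Oda and Seshadri \cite{OS} compactify the
Jacobian of a nodal curve by assigning a real number to each irreducible
component and keeping the sheaves whose multidegree is near this assignment. To
do the same over $\Mb_{g,n}$ one needs an assignment on every stable graph, and
these must agree under edge contractions. Such systems of total degree $d$ form
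an affine space $V^d_{g,n}$, introduced by Kass and Pagani in \cite{KP}. Walls
divide it into \emph{stability polytopes}, and each polytope determines a
compactification of the universal Jacobian. The main theorem of \cite{KP}
computes the space and its walls. In degree $g-1$ it reads as follows.

\begin{theorem*}[Kass--Pagani]
Let $g\ge2$ and $n\ge1$, and suppose that $\Mb_{g,n}$ has $N$ boundary divisors.
Then $V^{g-1}_{g,n}$ has explicit affine coordinates
$(\alpha,x)\in\R^{N-1}\times\R^n$ in which the walls are the loci where some
coordinate of $\alpha$ equals an integer, together with the loci
\begin{equation}\label{introwalls}
\sum_{j\in S}x_j-\frac{\ell}{2g-2}\sum_{j=1}^n x_j=k
\qquad(0\le\ell\le2g-3,\ \ \emptyset\ne S\subseteq\{1,\dots,n\},\ \ k\in\Z).
\end{equation}
In particular, the polytope decomposition is the product of a decomposition of
$\R^{N-1}$ and one of $\R^n$.
\end{theorem*}

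We prove the general form of this result, for all $g$, $n$ and $d$.
Theorem~\ref{space} gives the coordinates and identifies the stability space
with the real relative Picard group of the universal curve; these are
\cite[Corollary~3.6 and Theorem~1]{KP}. Theorem~\ref{walls} lists the walls; it
is \cite[Theorem~2]{KP}. We do not revisit the applications in
\cite[Section~6]{KP}.

The difficulty is to show that the compatibility conditions have no unexpected
solutions. The proof in \cite{KP}, which is the only one we know of, has four
stages. It reduces to graphs with two vertices by a spanning tree argument from
\cite{KP17}. It settles $n=0$ by using the automorphisms of two families of
auxiliary graphs. It then bounds the dimension by induction on $n$. Finally, it
inverts a matrix of degrees of line bundles to obtain a formula for a stability
parameter on an arbitrary two-vertex graph, and the walls follow from that
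formula.

We prove the formula first, straight from the definition (Lemma~\ref{cycle}). A
graph with two vertices joined by at least two edges is a contraction of a graph
with a Hamiltonian cycle in which one of the two vertices has been broken into
trivalent pieces. Deleting a vertex cannot disconnect a Hamiltonian graph, so
the value of the parameter on each piece depends only on the marking that the
piece carries, if any. The formula is the sum of these values. This one step
replaces the separate treatment of $n=0$, the induction and the matrix
inversion. The reduction to two vertices also becomes a matter of deleting a
vertex (Lemma~\ref{vines}). No result of \cite{KP} or \cite{KP17} is used in the
proofs. The known generators of $\Pic(\Mb_{g,n+1})\otimes\mathbb{Q}$ enter only
in the injectivity statement of Theorem~\ref{space}(2), and play no part in
finding the coordinates or the walls.

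Several ingredients come from earlier work. The strategy of testing on
two-vertex graphs, the coordinates, and the line bundles that realize them are
those of \cite{KP}. The closest precursors of our graph are the symmetric
trivalent graph in \cite[Lemma~3.9]{KP}, a cycle with chords that is used there
for its vertex-transitive automorphism group, and the genus one necklaces of
Pagani--Tommasi \cite{PT}. Our bookkeeping by types follows Fava \cite{Fava} and
Fava--Pagani--Viviani \cite{FPV}. Those papers classify a wider class of
compactifications by integer functions on types that are approximately additive
on three-vertex graphs, and \cite{FPV} also writes the wall arrangement directly
on the relative Picard group. Lemma~\ref{cycle} can be viewed as solving the
exact version of their additivity relations.

\subsection{Organization of the paper}
Section~\ref{background} sets up the notation for graphs and for line bundles on
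the universal curve. We prove Theorem~\ref{space} in Section~\ref{secspace} and
Theorem~\ref{walls} in Section~\ref{secwalls}.

\subsection{Conventions}
The ground field is algebraically closed of characteristic zero, and $g,n\ge0$
satisfy $2g-2+n>0$. We write $[n]=\{1,\dots,n\}$, $S^c=[n]\setminus S$ and
$x_S=\sum_{j\in S}x_j$. The symbol $\delta_{1,g}$ is $1$ if $g=1$ and $0$
otherwise. Picard groups are written additively.

\section{Background}\label{background}

\subsection{Graphs}\label{graphs}
By a \emph{stable graph} we mean the dual graph of a stable $n$-pointed curve of
genus $g$. Thus it is connected, each vertex has a genus and a set of markings,
the vertex genera and the first Betti number add up to $g$, and each vertex of
genus $0$ has at least three half-edges and markings in total. Contracting an
edge merges its endpoints and adds their genera; contracting a loop raises the
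genus of its vertex by one. The result is again a stable graph.

A \emph{vine} is a stable graph with two vertices and no loops. A vertex of a
vine has \emph{type} $(e,h,S)$ if the vine has $e$ edges and the vertex has
genus $h$ and markings $S$. The type determines the vine and the chosen vertex
up to isomorphism. The other vertex has the \emph{complementary type}
$(e,h^c,S^c)$, where $h^c=g+1-e-h$. We always write
\[
\ell=2h-2+e,\qquad \ell^c=2h^c-2+e,\qquad\text{so that}\quad \ell+\ell^c=2g-2.
\]
A triple $(e,h,S)$ with $e\ge1$ is a type exactly when
\begin{equation}\label{istype}
h\ge0,\qquad h^c\ge0,\qquad \ell+|S|>0,\qquad \ell^c+|S^c|>0.
\end{equation}

A nonempty proper set $U$ of vertices of a stable graph is \emph{elementary} if
$U$ and its complement both induce connected subgraphs. Contracting all edges of
these two subgraphs gives a vine, and the \emph{type of $U$} is the type of the
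vertex to which $U$ is contracted.

We need two index sets. Let $B$ be the set of pairs $(i,S)$ such that $(1,i,S)$
is a type, with $1\in S$ if $n\ge1$ and $i<g-i$ if $n=0$. Up to complement, these
account for all types with $e=1$, apart from the self-complementary type
$(1,g/2,\emptyset)$ that occurs when $n=0$ and $g$ is even. Let
\[
J=[n]\ \text{ if } g\ge2,\qquad J=[n]\setminus\{1\}\ \text{ if } g=1,\qquad
J=\emptyset\ \text{ if } g=0.
\]
For $j\in J$ the triple $(2,0,\{j\})$ is a type.

\subsection{The relative Picard group}
Let $\pi\colon\Cb_{g,n}\to\Mb_{g,n}$ be the universal curve, with sections
$\Sigma_1,\dots,\Sigma_n$ and relative dualizing sheaf $\omega_\pi$. Put
\[
\picrel_{g,n}(\R)=\bigl(\Pic(\Cb_{g,n})/\pi^*\Pic(\Mb_{g,n})\bigr)\otimes\R,
\qquad
L_\can=\begin{cases}\omega_\pi/(2g-2)&\text{if }g\ge2,\\
\Sigma_1&\text{if }g\le1.\end{cases}
\]
The class $L_\can$ has degree $1$ on the fibers of $\pi$. For $(i,S)\in B$, let
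$\Delta(i,S)\subset\Mb_{g,n}$ be the divisor of curves with a separating node
that cuts off a subcurve of genus $i$ with markings $S$. Its preimage is
$C^+_{i,S}+C^-_{i,S}$, where $C^+_{i,S}$ is swept out by that subcurve and
$C^-_{i,S}$ by the complementary one.

We quote one theorem: for $2g-2+m>0$, the space
$\Pic(\Mb_{g,m})\otimes\mathbb{Q}$ is spanned by $\lambda$,
$\psi_1,\dots,\psi_m$ and the boundary divisors. It goes back to Harer and to
Arbarello--Cornalba \cite{AC}; for all $(g,m)$ and any algebraically closed field
it is the main result of \cite{Mor}. The following consequence is standard
(compare \cite[Fact~1]{KP}).

\begin{fact}\label{span}
The classes $L_\can$, $\Sigma_j$ for $j\in J$, and $C^-_{i,S}$ for $(i,S)\in B$
span $\picrel_{g,n}(\R)$.
\end{fact}

\begin{proof}
On $\Cb_{g,n}=\Mb_{g,n+1}$ we have $\lambda=\pi^*\lambda$,
$\psi_j=\pi^*\psi_j+\Sigma_j$ for $j\le n$, and
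$\psi_{n+1}=\omega_\pi+\sum_j\Sigma_j$. A boundary divisor is either some
$\Sigma_j$, or some $C^\pm_{i,S}$, or the whole preimage of a boundary divisor
of $\Mb_{g,n}$. Hence $\omega_\pi$, the $\Sigma_j$ and the $C^-_{i,S}$ span,
which is the claim for $g\ge2$. If $g=1$ the class $\omega_\pi$ is trivial on
every smooth fiber, and if $g=0$ the same holds for $\omega_\pi+2\Sigma_1$ and
$\Sigma_j-\Sigma_1$. These classes are therefore pullbacks over
$\mathcal{M}_{g,n}$, so in $\picrel_{g,n}(\R)$ they are combinations of the
$C^-_{i,S}$. This removes the extra generators.
\end{proof}

\section{The universal stability space}\label{secspace}

In this section we recall the definition of the stability space and then compute
it.

\begin{definition}[{\cite[Definition~3.2]{KP}}]\label{defV}
An element $\phi$ of the \emph{stability space} $V_{g,n}$ assigns a real number
$\phi_\Gamma(v)$ to every vertex $v$ of every stable graph $\Gamma$. These
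numbers are invariant under isomorphisms of stable graphs, and for every edge
contraction $c\colon\Gamma\to\Gamma'$ they satisfy
\[
\phi_{\Gamma'}(v')=\sum_{c(v)=v'}\phi_\Gamma(v).
\]
The sum of $\phi_\Gamma$ over all vertices is independent of $\Gamma$, as one
sees by contracting all edges. We denote by $V^d_{g,n}$ the affine subspace on
which this sum is $d$.
\end{definition}

Write $\phi_\Gamma(U)=\sum_{v\in U}\phi_\Gamma(v)$, and let $\phi[e,h,S]$ be the
value of $\phi$ on a vine vertex of type $(e,h,S)$. By the definition,
\begin{equation}\label{type}
\phi_\Gamma(U)=\phi[e,h,S]\quad\text{whenever $U$ is elementary of type }(e,h,S).
\end{equation}

A line bundle on $\Cb_{g,n}$ defines an element of $V_{g,n}$, namely its degrees
on the components of the fibers. Indeed, along the gluing map attached to
$\Gamma$, whose source is connected, the universal curve is glued from one family
of curves for each vertex, and the degree is constant in each of these families.
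We obtain a linear map $\deg\colon\picrel_{g,n}(\R)\to V_{g,n}$.

\begin{definition}\label{coords}
Given $\phi\in V^d_{g,n}$, put $\psi=\phi-d\cdot\deg(L_\can)\in V^0_{g,n}$. The
\emph{coordinates} of $\phi$ are
\[
\alpha_{i,S}=\psi[1,i,S]\quad\text{for }(i,S)\in B,\qquad
x_j=\psi[2,0,\{j\}]\quad\text{for }j\in J.
\]
\end{definition}

The spaces $\R^B$ and $\R^J$ in which $\alpha$ and $x$ lie are called $C_{g,n}$
and $D_{g,n}$ in \cite{KP}.

\begin{theorem}\label{space}\leavevmode
\begin{enumerate}
\item For every $d\in\R$, the map $(\alpha,x)\colon V^d_{g,n}\to\R^B\times\R^J$
is an affine isomorphism.
\item The map $\deg\colon\picrel_{g,n}(\R)\to V_{g,n}$ is an isomorphism.
\end{enumerate}
\end{theorem}

We will show that the coordinates determine the values on all vines, and that
these values determine $\phi$. The first step is the heart of the paper.

\begin{lemma}\label{cycle}
Let $\phi\in V_{g,n}$ and let $(e,h,S)$ be a type with $e\ge2$. Then
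\[
\phi[e,h,S]=\ell\cdot\phi[3,0,\emptyset]+\sum_{j\in S}\phi[2,0,\{j\}],
\]
where the first term on the right is omitted if $\ell=0$.
\end{lemma}

\begin{proof}
Let $m=\ell+|S|=|S|+(e-2)+2h$, which is positive by \eqref{istype}. Start with a
cycle through vertices $w,u_1,\dots,u_m$ (a double edge if $m=1$). Give $w$ genus
$h^c$ and markings $S^c$, and give every $u_r$ genus $0$. Divide the $u_r$ into
three groups, of sizes $|S|$, $e-2$ and $2h$. As in Figure~\ref{fig},
\begin{itemize}
\item place the markings in $S$ on the first group, one on each vertex;
\item join each vertex of the second group to $w$ by a new edge;
\item join the vertices of the third group in pairs by $h$ new edges.
\end{itemize}
Call the result $\Gamma$. The set $U=\{u_1,\dots,u_m\}$ induces a path with $h$
further edges, it carries the markings $S$, and it is joined to $w$ by $e$ edges.
So $\Gamma$ has genus $h+h^c+e-1=g$. It is stable at $w$ by \eqref{istype}, and
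at each $u_r$ by construction. Thus $U$ is elementary of type $(e,h,S)$.

Each single vertex $u_r$ is also elementary, because the rest of the cycle
connects all the other vertices. Its type is $(2,0,\{j\})$ if it carries the
marking $j$, and $(3,0,\emptyset)$ if it is one of the $\ell$ unmarked vertices
of $U$. Now apply \eqref{type} to both sides of
$\phi_\Gamma(U)=\sum_r\phi_\Gamma(u_r)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.7pt}]
\node[circle,draw] (w) at (3,-1.5) {$w$};
\node[dot] (a) at (0,0) {};
\node[dot] (b) at (1.5,0) {};
\node[dot] (c) at (3,0) {};
\node[dot] (d) at (4.5,0) {};
\node[dot] (e) at (6,0) {};
\node[left] at (a) {$u_1$};
\node[right] at (e) {$u_5$};
\draw (w)--(a)--(b)--(c)--(d)--(e)--(w);
\draw (c)--(w);
\draw (d) to[bend left=70] (e);
\draw (a)--(0,0.5) node[above] {$1$};
\draw (b)--(1.5,0.5) node[above] {$2$};
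\end{tikzpicture}
\caption{The graph $\Gamma$ for the type $(e,h,S)=(3,1,\{1,2\})$.}\label{fig}
\end{figure}

If $g=0$ there is no type with $e\ge2$. If $g=1$, such a type is, up to
complement, $(2,0,S)$ with $\emptyset\ne S\subseteq J$, and all of these triples
are types. The next statement therefore covers every vine with at least two
edges.

\begin{corollary}\label{formula}
Let $\psi\in V^0_{g,n}$ have coordinates $(\alpha,x)$, and let $(e,h,S)$ be a
type with $e\ge2$. Then
\[
\psi[e,h,S]=\begin{cases}
x_S-\dfrac{\ell}{2g-2}\,x_{[n]}&\text{if }g\ge2,\\[6pt]
x_S&\text{if }g=1\text{ and }S\subseteq J.\end{cases}
\]
\end{corollary}

\begin{proof}
If $g=1$ then $\ell=0$, and this is Lemma~\ref{cycle}. If $g\ge2$ then
$(3,0,\emptyset)$ is a type. With $a=\psi[3,0,\emptyset]$, the lemma gives
$\psi[e,h,S]=\ell a+x_S$ and $\psi[e,h^c,S^c]=\ell^ca+x_{S^c}$. These two numbers
add up to $0$, so $a=-x_{[n]}/(2g-2)$.
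\end{proof}

\begin{lemma}\label{vines}
If $\psi\in V^0_{g,n}$ vanishes on all vines, then $\psi=0$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of a stable graph $\Gamma$, and let $K_1,\dots,K_s$ be the
vertex sets of the connected components of $\Gamma-v$. All of them are adjacent
to $v$, so each has connected complement and is elementary. By \eqref{type},
$\psi_\Gamma(v)=-\sum_r\psi_\Gamma(K_r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
For (1) we may assume $d=0$, by translation. Suppose that all coordinates of
$\psi\in V^0_{g,n}$ vanish. Since $\psi$ takes opposite values on complementary
types, it vanishes on every type with $e=1$, including the self-complementary
one. It vanishes on the types with $e\ge2$ by Corollary~\ref{formula}. Hence
$\psi=0$ by Lemma~\ref{vines}, and $(\alpha,x)$ is injective.

For surjectivity, consider the following classes of fiber degree $0$:
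\begin{equation}\label{basis}
C^-_{i,S}\quad\text{for }(i,S)\in B,\qquad \Sigma_j-L_\can\quad\text{for }j\in J.
\end{equation}
On a curve whose dual graph is the vine of type $(1,i,S)$, the divisor
$C^-_{i,S}$ meets the component of that type once, transversally, at the node.
A curve whose dual graph is any other vine does not lie in $\Delta(i,S)$, and so
misses this divisor. Therefore $\deg(C^-_{i,S})$ has $\alpha_{i,S}=1$ and all
other coordinates $0$. Next, $L_\can$ has degree $0$ on a component of type
$(2,0,\{j'\})$ for every $j'\in J$, so the $x$-coordinates of
$\deg(\Sigma_j-L_\can)$ form the $j$-th unit vector. The coordinate vectors of
the classes \eqref{basis} are thus a basis of $\R^B\times\R^J$. This proves (1).

It also shows that $\deg$ takes the classes \eqref{basis}, together with
$L_\can$, to a basis of $V_{g,n}$. These classes span $\picrel_{g,n}(\R)$ by
Fact~\ref{span}, and (2) follows.
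\end{proof}

\section{The stability subspaces and polytopes}\label{secwalls}

In this section $d$ is an integer. We find the equations of the walls by
substituting Corollary~\ref{formula} into their definition.

\begin{definition}[{\cite[Definition~5.5]{KP}}]\label{defwalls}
Let $U$ be an elementary set of vertices of a stable graph $\Gamma$, joined to
its complement by $e$ edges, and let $t\in\Z$. The associated \emph{stability
subspace}, or \emph{wall}, is
\[
\{\phi\in V^d_{g,n}:\ \phi_\Gamma(U)=t+e/2\}.
\]
The \emph{stability polytopes} are the connected components of what remains of
$V^d_{g,n}$ when all the walls are removed.
\end{definition}

\begin{theorem}\label{walls}
In the coordinates of Definition~\ref{coords}, the stability subspaces of
$V^d_{g,n}$ are exactly the following, where $k$ ranges over $\Z$. For each
$(i,S)\in B$ there are the hyperplanes
\begin{equation}\label{WC}
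\alpha_{i,S}=\begin{cases}
k-\dfrac{(2i-1)(d+1-g)}{2g-2}&\text{if }g\ge2,\\[6pt]
k-\dfrac12&\text{if }g\le1.\end{cases}
\end{equation}
For each integer $0\le\ell<2g-2+\delta_{1,g}$ and each $S\subseteq J$ with
$(\ell,S)\ne(0,\emptyset)$ there are the subspaces
\begin{equation}\label{WD}
x_S+\frac{\ell\,(d+1-g-x_J)}{2g-2+\delta_{1,g}}=k.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{type}, the walls are the loci $\phi[e,h,S]=t+e/2$, where $(e,h,S)$ runs
over all types and $t$ over $\Z$. Complementary types give the same walls, since
this equation is equivalent to $\phi[e,h^c,S^c]=(d-e-t)+e/2$.

Suppose first that $g\le1$. Up to complement, the types are $(1,i,S)$ with
$(i,S)\in B$ and, if $g=1$, also $(2,0,S)$ with $\emptyset\ne S\subseteq J$. The
value of $\phi$ is $\alpha_{i,S}+d$ on the former, because $1\in S$. It is $x_S$
on the latter, by Corollary~\ref{formula} and because $1\notin S$. This gives
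exactly \eqref{WC} and \eqref{WD}.

Now let $g\ge2$, and let $\psi$ be as in Definition~\ref{coords}. We have
$\phi[e,h,S]=\psi[e,h,S]+\ell d/(2g-2)$ and $e/2=\ell/2+1-h$. With $k=t+1-h$, the
equation of a wall becomes
\begin{equation}\label{general}
\psi[e,h,S]+\frac{\ell\,(d+1-g)}{2g-2}=k.
\end{equation}
For the type $(1,i,S)$ with $(i,S)\in B$, this is \eqref{WC}. For the
self-complementary type $(1,g/2,\emptyset)$, where $n=0$, the value of $\psi$ is
$0$ and we get \eqref{WD} with $(\ell,S)=(g-1,\emptyset)$. For $e\ge2$,
Corollary~\ref{formula} turns \eqref{general} into \eqref{WD}. In this last case
$\ell$ and $\ell^c$ are nonnegative with sum $2g-2$, so after passing to the
complement if necessary we have $0\le\ell<2g-2$. Moreover
$(\ell,S)\ne(0,\emptyset)$ by \eqref{istype}.

It remains to see that every such pair $(\ell,S)$ arises. Choose $e\in\{2,3\}$ of
the same parity as $\ell$, and put $h=(\ell+2-e)/2$. Then
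$h=\lfloor\ell/2\rfloor\ge0$ and $h^c=\lfloor\ell^c/2\rfloor\ge0$, while
$\ell+|S|>0$ and $\ell^c>0$. So $(e,h,S)$ is a type by \eqref{istype}.
\end{proof}

\begin{corollary}
Every stability polytope is the product of an open unit cube in $\R^B$ and an
open, bounded, rational convex polytope in $\R^J$. For $g\ge2$, $n\ge1$ and
$d=g-1$, the decomposition is the one stated in the introduction.
\end{corollary}

\begin{proof}
The equations \eqref{WC} involve only $\alpha$, and they cut $\R^B$ into unit
cubes. The equations \eqref{WD} involve only $x$. They are rational, they define
a locally finite arrangement, and they include $x_j=k$ for all $j\in J$ and
$k\in\Z$. This proves the first claim.

For the second, we have $J=[n]$ and $|B|=N-1$, because the only boundary divisor
that is not a $\Delta(i,S)$ is the closure of the locus of irreducible nodal
curves. When $d=g-1$, equation \eqref{WC} becomes $\alpha_{i,S}=k$, and
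\eqref{WD} becomes the equation in \eqref{introwalls}. The case $S=\emptyset$ may
be left out, since $(\ell,\emptyset,k)$ and $(2g-2-\ell,[n],-k)$ define the same
hyperplane.
\end{proof}

We end by recalling, for completeness, the standard argument that relates the
polytopes to sheaves (compare \cite[Section~5]{KP}).

\begin{remark}
Let $F$ be a rank $1$ torsion-free sheaf of degree $d$ on a stable curve with
dual graph $\Gamma$. For a nonempty proper set of vertices $U$, put
$\beta(U)=\deg_U(F)-\phi_\Gamma(U)+e(U)/2$. Here $e(U)$ counts the edges leaving
$U$, and $\deg_U(F)$ is the degree of the restriction of $F$, modulo torsion, to
the corresponding subcurve. The sheaf is \emph{$\phi$-stable} if $\beta(U)>0$ for
all $U$. We claim that two parameters off the walls have the same stable sheaves
if and only if they lie in the same polytope.

The function $\beta$ is additive over connected components, and
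$\beta(U)+\beta(U^c)$ counts the edges leaving $U$ at which $F$ is locally free.
Hence, if $U$ is connected and $K_1,\dots,K_s$ are the components of its
complement $U^c$, then $\beta(U)=\sum_r\beta(K_r^c)$, and each $K_r^c$ is
elementary. So stability can be tested on elementary sets, and for these the sign
of $\beta$ is constant as $\phi$ moves within a polytope. Conversely, two
distinct polytopes are separated by a wall, say of type $(e,h,S)$, so the integer
$\lceil\phi[e,h,S]-e/2\rceil$ differs on them. On a curve whose dual graph is the
corresponding vine, this integer is the least degree of a $\phi$-stable line
bundle on the component of type $(e,h,S)$.
\end{remark}

\end{document}
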